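\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\vav}{\vec{v}_{\rm av}}
\newcommand{\DD}{\hat{\bf D}}
\newcommand{\YY}{\hat{\bf Y}}
\newcommand{\GG}{\hat{\bf G}}

\begin{document}

\title{Nonharmonic Brownian gyrators: a classification of currents along equiprobability contours}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the nonequilibrium steady-state (NESS) currents of a two-dimensional Brownian gyrator are aligned with the equiprobability contours. Alignment always holds in harmonic potentials, and Chang, Lee, Lai, and Chen speculated from simulations that nonharmonic potentials generally lose it. We prove that a smooth confining potential $U$ is aligned at no temperature ratio, at exactly one, or at all of them. The last case occurs precisely when $U$ is a sum of two one-dimensional potentials whose directions are mirror images about the diagonal. For a polynomial $U$, this form is already forced by alignment in any open region at one pair of unequal temperatures. It is also the only case in which the NESS density is the exponential of a polynomial. For alignment at a single ratio we derive a criterion and a normal form, and we construct gyrators whose currents vanish outside a bounded region. Finally, an exact entropy production rate shows that the harmonic dependence on the two temperatures is not universal.
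\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec_intro}
A Brownian gyrator is a trapped particle whose two coordinates are coupled to heat baths at different temperatures~\cite{Exartier,Filliger}. Although the force is conservative, the particle settles into a nonequilibrium steady state (NESS) with circulating currents. The system is a minimal model of an autonomous heat engine, and it has been realized with optical tweezers~\cite{Argun} and with electrical circuits~\cite{Chiang}.

On the theoretical side, the harmonic gyrator is solved completely~\cite{KAT,Dotsenko,Chiang}. Its density is Gaussian and its currents run along the equiprobability contours, a property that we call alignment. Nonlinear forces can destroy alignment~\cite{KwonAo}. Chang, Lee, Lai, and Chen~\cite{Chang} observed its loss in simulations of a double-well potential and an isotropic quartic potential. They speculated that the loss is general among nonharmonic potentials, and asked whether it is a local effect of extra vortices. Das, Manikandan, and Banerjee~\cite{Das} confirmed these observations numerically, and asked whether the entropy production depends on the temperatures in the same way for all potentials. Other work on nonharmonic gyrators has treated ring-shaped traps~\cite{ring} and work-extracting cycles~\cite{Zhao}.

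For general drifts, alignment corresponds to a strictly orthogonal Helmholtz-Hodge decomposition, which has been constructed for linear and certain planar vector fields~\cite{Suda,LeeTrutnau}. The exact nonlinear result closest to ours is that of O'Connell and Ortmann~\cite{OO}. They start from drifts built from one-dimensional profiles, and show that the skew-symmetry condition of Harrison and Williams~\cite{HW} gives a stationary density of product form. To our knowledge, no classification has been available that starts from an arbitrary potential. We give one here. Its central objects are the potentials
\begin{align}
 U={}&F_a(x_1\cos\theta+x_2\sin\theta)\nonumber\\
 &+F_b(x_1\sin\theta+x_2\cos\theta)\,,\qquad |\theta|<\pi/4\,,
 \label{eq_mirror}
\end{align}
with arbitrary confining profiles $F_a$ and $F_b$. We call them mirror potentials, since reflection about the diagonal exchanges their two directions.

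We proceed as follows. Section~\ref{sec_system} fixes the model. In Sec.~\ref{sec_rate} we derive a criterion for alignment that involves only the potential. In Sec.~\ref{sec_mirror} we prove that the mirror potentials are exactly those aligned at two different temperature ratios. In Sec.~\ref{sec_poly} we show that one ratio suffices for polynomials, which settles the examples of Ref.~\cite{Chang}. Section~\ref{sec_tuned} describes the remaining aligned potentials, each of which is tuned to a single ratio. The entropy production is computed in Sec.~\ref{sec_entropy}.

\section{System}
\label{sec_system}
With the friction coefficient and $k_B$ set to one, the position $\vec r=(x_1,x_2)$ evolves in time $\tau$ according to
\begin{equation}
 \dot{\vec r}=-\nabla U+\vec\xi\,,
\end{equation}
where $\xi_1$ and $\xi_2$ are independent Gaussian white noises of strengths $2T_1$ and $2T_2$. The temperatures are always positive and unequal. We write
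\[
 \delta=T_1-T_2,\quad \bar T=\tfrac12(T_1+T_2),\quad T_{\min}=\min(T_1,T_2),
\]
and
\[
 \DD=\begin{pmatrix}T_1&0\\0&T_2\end{pmatrix},\qquad
 \YY=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The cross product is the scalar $\vec u\times\vec w=u_1w_2-u_2w_1$.

A NESS is a smooth, positive, normalized density $P=e^{-\phi}$ whose current $\vec J=P\vav$ has zero divergence, where
\begin{equation}
 \vav=\DD\nabla\phi-\nabla U\,.
 \label{eq_v}
\end{equation}
The stationary Fokker-Planck equation thus reads
\begin{equation}
 \nabla\cdot\vav=\vav\cdot\nabla\phi\,.
 \label{eq_FP}
\end{equation}

We call $U$ \emph{confining} if it is smooth and $U/\log|\vec r\,|\to\infty$ at infinity. This is assumed everywhere except in Sec.~\ref{sec_poly}, where it is not needed. We call $U$ \emph{aligned} at $(T_1,T_2)$ if it has a NESS such that $P\to0$ at infinity and $\vav\cdot\nabla\phi=0$ everywhere. By Eq.~(\ref{eq_FP}), one then also has $\nabla\cdot\vav=0$. We say that $U$ is aligned at a ratio $T_1/T_2$ if it is aligned at some pair of temperatures with that ratio.

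The open set where $\nabla U\neq0$ is denoted by $\Omega$. The descent flow of a function $W$ is the flow $\Phi_\tau$ of $\dot{\vec r}=-\nabla W$.

\section{Rate of circulation}
\label{sec_rate}
Suppose that $U$ is aligned. Wherever $\nabla\phi\neq0$, there is a smooth function $\kappa$ such that
\begin{equation}
 \vav=\delta\,\kappa\,\YY\nabla\phi\,.
 \label{eq_kappa}
\end{equation}
Equivalently,
\begin{equation}
 \nabla U=\GG\nabla\phi\,,\qquad \GG\equiv\DD-\delta\,\kappa\,\YY\,.
 \label{eq_G}
\end{equation}
This representation is used for harmonic potentials in Refs.~\cite{KAT,Chang}. We call $\kappa$ the rate of circulation. Since $\nabla\cdot\vav=\delta\,\nabla\kappa\times\nabla\phi$ vanishes, $\kappa$ is constant along the contours.

We first bound this rate. By a regular contour we mean a connected component of a level set of $\phi$ on which level $\nabla\phi$ never vanishes. It is a smooth closed curve, because $\phi\to\infty$ at infinity. By Sard's theorem, every nonempty open subset of $\{\nabla\phi\neq0\}$ meets a regular contour. Let $\vec n=\nabla\phi/|\nabla\phi|$. Equation~(\ref{eq_G}) gives the tangential derivative
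\[
 (\YY\vec n)\cdot\nabla U=\delta\,|\nabla\phi|\,(n_1n_2-\kappa)\,.
\]
Its integral around the contour vanishes, so that
\begin{equation}
 \kappa=\frac{\oint n_1n_2\,|\nabla\phi|\,dl}{\oint|\nabla\phi|\,dl}\,.
 \label{eq_average}
\end{equation}
Now $|n_1n_2|\le1/2$, and the normal of a closed curve cannot stay parallel to one diagonal. Hence $|\kappa|<1/2$ on every regular contour. By continuity,
\begin{equation}
 |\vav|\le\tfrac12|\delta|\,|\nabla\phi|
 \label{eq_speed}
\end{equation}
on the closure of $\{\nabla\phi\neq0\}$.

Consider a component of the complement of this closure. There $\phi$ is constant, so the component is bounded, and $\vav=-\nabla U$ has zero divergence, so $U$ is harmonic. On the boundary, Eq.~(\ref{eq_speed}) gives $\nabla U=0$. The maximum principle then gives $\nabla U=0$ inside. Thus Eq.~(\ref{eq_speed}) holds in the whole plane. Together with $\nabla\phi\cdot\nabla U=\nabla\phi\cdot\DD\nabla\phi$, it implies
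\begin{equation}
 T_{\min}|\nabla\phi|\le|\nabla U|\le(\bar T+|\delta|)\,|\nabla\phi|\,.
 \label{eq_compare}
\end{equation}
In particular $U$ and $\phi$ have the same stationary points, as argued in Ref.~\cite{Chang}. The rate $\kappa$ is therefore defined on $\Omega$, where $|\kappa|\le1/2$.

Next we eliminate $\phi$. For any smooth $\kappa$ on $\Omega$, put $\vec X=\GG^{-1}\nabla U$. Then $\det\GG=T_1T_2+\delta^2\kappa^2$, and
\[
 (\det\GG)\vec X=(T_2\partial_1U+\delta\kappa\,\partial_2U,\ T_1\partial_2U-\delta\kappa\,\partial_1U)\,.
\]
Taking the curl of this vector and its cross product with $\nabla\kappa$, we find
\begin{align*}
 (\det\GG)\,\nabla\times\vec X&+2\delta^2\kappa\,\nabla\kappa\times\vec X\\
 &=\delta\,[\partial_1\partial_2U-\nabla\cdot(\kappa\nabla U)]\,,\\
 (\det\GG)\,\nabla\kappa\times\vec X&=T_1A-T_2B\,,
\end{align*}
where
\begin{align}
 A&=\partial_1\kappa\,\partial_2U-\kappa\,\nabla\kappa\cdot\nabla U\,,\nonumber\\
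 B&=\partial_2\kappa\,\partial_1U-\kappa\,\nabla\kappa\cdot\nabla U\,.
 \label{eq_AB}
\end{align}
The pair of conditions $\nabla\times\vec X=0$ and $\nabla\kappa\times\vec X=0$ is therefore equivalent to the pair
\begin{align}
 \nabla\cdot(\kappa\nabla U)&=\partial_1\partial_2U\,,\label{eq_transport}\\
 T_1A&=T_2B\,.\label{eq_linear}
\end{align}
Both hold for an aligned potential, where $\vec X=\nabla\phi$.

Equation~(\ref{eq_transport}) appears in the harmonic calculation of Ref.~\cite{Chang}, in terms of $\epsilon=-\delta\kappa$. Written for $\kappa$, it contains no temperature. It also has at most one bounded solution, as one sees by applying the following lemma with $W=U$ to the difference of two solutions.

\medskip\noindent
\textbf{Lemma.} \emph{Let $W$ be smooth, and suppose that its descent flow keeps each bounded set inside a bounded set for $\tau\ge0$. Let $f$ be smooth on $\{\nabla W\neq0\}$ and bounded on its bounded subsets. If $\nabla\cdot(f\nabla W)=0$ there, then $f=0$ there.}
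\medskip

To prove this, note that $\Phi_\tau$ maps $\{\nabla W\neq0\}$ injectively into itself. The divergence condition says that $f(\Phi_\tau\vec r\,)$ times the Jacobian of $\Phi_\tau$ equals $f(\vec r\,)$. Around any point of this set, choose a disc $K$ so small that $\sup_{\Phi_1K}W<\inf_KW$. Since $W$ decreases along the flow, the sets $K,\Phi_1K,\Phi_2K,\dots$ are pairwise disjoint. Each carries the same integral of $|f|$, and all lie in one bounded set. That integral must be zero, which proves the lemma.

We can now state the criterion.

\medskip\noindent
\textbf{Result 1.} \emph{If a confining potential is aligned at $(T_1,T_2)$, then Eq.~(\ref{eq_transport}) has a bounded smooth solution on $\Omega$. This solution is unique, equals the rate of circulation, and satisfies Eq.~(\ref{eq_linear}). Conversely, if the stationary points of $U$ form a bounded set, a bounded smooth solution of Eqs.~(\ref{eq_transport}) and (\ref{eq_linear}) implies alignment.}
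\medskip

Only the converse remains to be shown. Extend $\vec X$ and $\kappa\YY\vec X$ by zero outside $\Omega$. Both fields are $O(|\nabla U|)$, and hence continuous. On $\Omega$ the first has no curl and the second has no divergence. The same holds in the whole plane in the sense of distributions. To see this, multiply the fields by $\chi(|\nabla U|/\eta)$, where $\chi$ is smooth, zero on $[0,1]$, and one on $[2,\infty)$. On a compact set, the error terms are bounded uniformly in $\eta$. They are supported where $\eta\le|\nabla U|\le2\eta$, and the area of that set tends to zero with $\eta$.

Thus $\vec X=\nabla\phi$ for some $\phi$, and $\vav=\delta\kappa\YY\vec X$ has zero divergence. This means $\nabla\cdot\DD\nabla\phi=\nabla^2U$, so $\phi$ is smooth by elliptic regularity. Both sides of Eq.~(\ref{eq_FP}) vanish. Since $\GG$ is bounded, there is a $c>0$ such that along the descent flow of $U$
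\[
 \dot\phi=-\vec X\cdot\DD\vec X\le-c|\nabla U|^2=c\,\dot U\,.
\]
Choose $U_0$ above all stationary values of $U$. Every descent path reaches the compact set $\{U\le U_0\}$, so $\phi\ge cU-{\rm const}$. Hence $e^{-\phi}$ is normalizable and tends to zero at infinity, as required.

The criterion can be tested without solving the Fokker-Planck equation. In the basin of a nondegenerate minimum, integrating Eq.~(\ref{eq_transport}) along the descent flow gives
\begin{equation}
 \kappa(\vec r\,)=\int_0^\infty\! \partial_1\partial_2U(\Phi_\tau\vec r\,)\,
 e^{-\int_0^\tau\nabla^2U(\Phi_{\tau'}\vec r\,)\,d\tau'}d\tau\,.
\end{equation}

\section{Mirror potentials}
\label{sec_mirror}
We first consider a constant rate $\kappa=\sin\theta\cos\theta$ with $|\theta|<\pi/4$. Define
\begin{equation}
 \vec a=(\cos\theta,\sin\theta)\,,\qquad \vec b=(\sin\theta,\cos\theta)\,,
 \label{eq_ab}
\end{equation}
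and the oblique coordinates $s=\vec a\cdot\vec r$ and $t=\vec b\cdot\vec r$. The chain rule gives
\begin{equation}
 L\equiv\partial_1\partial_2-\kappa\nabla^2=(1-4\kappa^2)\,\partial_s\partial_t\,.
 \label{eq_L}
\end{equation}
Equation~(\ref{eq_transport}) becomes $LU=0$, whose general solution is $U=F_a(s)+F_b(t)$. A confining $U$ is therefore a mirror potential if and only if
\begin{equation}
 \partial_1\partial_2U=\kappa\nabla^2U\quad\text{for a constant }|\kappa|<\tfrac12\,.
 \label{eq_test}
\end{equation}
Every confining harmonic potential passes this test.

Direct multiplication shows that $\GG\vec a=T_a\vec a$ and $\GG\vec b=T_b\vec b$, where
\begin{align}
 T_a&=\vec a\cdot\DD\vec a=\bar T+\tfrac12\delta\cos2\theta\,,\nonumber\\
 T_b&=\vec b\cdot\DD\vec b=\bar T-\tfrac12\delta\cos2\theta\,.
 \label{eq_Tab}
\end{align}
Equation~(\ref{eq_G}) is thus solved by
\begin{equation}
 P\propto\exp\left[-\frac{F_a(s)}{T_a}-\frac{F_b(t)}{T_b}\right],\qquad
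 \vec J=-\delta\,\kappa\,\YY\nabla P\,.
 \label{eq_P}
\end{equation}
This is an aligned NESS at all temperatures, with nonzero current whenever $\theta\neq0$. Its product form is of the skew-symmetric type studied in Refs.~\cite{HW,OO}. The mirror geometry is what makes a conservative force satisfy their condition.

There is no other NESS. More generally, suppose that a NESS has $\vec J=-\delta\,\YY\nabla\Psi$ with $|\Psi|\le P$, and that $uP$ is a second NESS. Then
\[
 \nabla\cdot[(P\DD-\delta\,\Psi\YY)\nabla u]=0\,.
\]
Multiply by $\chi^2/u$, where $\chi$ is smooth and has compact support, and integrate by parts. The Cauchy-Schwarz inequality gives
\begin{equation}
 \int P\chi^2|\nabla\log u|^2\le C\int P|\nabla\chi|^2\,,
 \label{eq_unique}
\end{equation}
with $C$ independent of $\chi$. Letting $\chi\to1$ with $\sup|\nabla\chi|\to0$ shows that $u$ is constant, and so $u=1$.

The following converse makes no assumption on the form of $U$ or $P$.

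\medskip\noindent
\textbf{Result 2.} \emph{A confining potential is aligned at two different temperature ratios if and only if it is a mirror potential. It is then aligned at all temperatures.}
\medskip

Suppose that $U$ is aligned at two ratios. By Result~1, the two steady states have the same $\kappa$, and hence the same $A$ and $B$. Equation~(\ref{eq_linear}) holds for two values of $T_1/T_2$, so $A=B=0$ on $\Omega$. In what follows, $\phi$ refers to either one of the two states.

We first show that $\nabla\kappa=0$. Otherwise, some regular contour $\Gamma$ passes through a point where $\nabla\kappa\neq0$. A neighborhood of $\Gamma$ is filled by closed contours, one for each nearby value of $\phi$, and $\kappa$ is a function of $\phi$ there. Hence $\nabla\kappa=\mu\vec n$ with $\mu\neq0$ along all of $\Gamma$. Since $\nabla\kappa\times\nabla U=A-B=0$, we also have $\nabla U=\nu\vec n$ with $\nu\neq0$. It follows that
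\[
 0=A=\mu\nu\,(n_1n_2-\kappa)\quad\text{on }\Gamma\,.
\]
So $n_1n_2$ is constant on $\Gamma$. This is impossible, because the normal of a smooth closed curve takes every direction.

Thus $\kappa$ is constant on each component of $\Omega$. We now show that there is only one component. Each component contains a regular contour, so its constant satisfies $|\kappa|<1/2$. In the corresponding oblique coordinates, $\partial_s\partial_tU=0$ on the component. At some point of the contour $\nabla\phi$ is parallel to $\vec a$. There $\nabla U=T_a\nabla\phi$, so $\partial_sU\neq0$. Along the line of constant $s$ through this point, $\partial_sU$ keeps its value as long as the line stays in the component. The line can therefore never reach a stationary point, and it lies entirely in the component. Likewise, the component contains a whole line of constant $t$.

Two sets that each contain a pair of nonparallel lines must intersect, so $\Omega$ is connected. Equation~(\ref{eq_test}) then holds on $\Omega$ with a single constant. It extends to the closure of $\Omega$ by continuity, and is trivial elsewhere. This proves Result~2.

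As an example, take $F_a(z)=F_b(z)=z^4-2z^2$ and $\delta\kappa>0$. By Eq.~(\ref{eq_P}), the currents turn clockwise around the four wells and counterclockwise around the central hump, while following the contours exactly. Thus neither anharmonicity nor oppositely gyrating regions need break alignment.

\section{Polynomial potentials}
\label{sec_poly}
For polynomials a much weaker hypothesis leads to the same conclusion.

\medskip\noindent
\textbf{Result 3.} \emph{Let $U$ be any real polynomial, and let $P=e^{-\phi}$ be a NESS at one pair $T_1\neq T_2$. The following are equivalent:}

\emph{(a) $\vav\cdot\nabla\phi=0$ on some nonempty open set;}

\emph{(b) $\phi$ is a polynomial;}

\emph{(c) $U$ is a mirror potential.}
\medskip

Statement (c) implies (a) by Eq.~(\ref{eq_P}) and uniqueness. Assume (a). The density solves an elliptic equation with polynomial coefficients, so it is real analytic. Hence $\vav\cdot\nabla\phi=0$ everywhere. With Eqs.~(\ref{eq_v}) and (\ref{eq_FP}), this gives
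\[
 |\nabla\phi|\le|\nabla U|/T_{\min}\,,\qquad \nabla\cdot\DD\nabla\phi=\nabla^2U\,.
\]
Subtract from $\phi$ a polynomial solution of the second equation. After a rescaling of the axes, the remainder is a harmonic function of polynomial growth. It is a polynomial by Liouville's theorem, which proves (b).

Now assume (b). Let $N=\deg\phi$. In this section a subscript on a polynomial denotes its homogeneous part of that degree. Normalizability requires $\phi_N\ge0$ and $N\ge2$, and it forbids $\phi$ to be constant along any direction. We use two published facts about a nonconstant complex polynomial $\phi$ in two variables.

(i) One can write $\phi=Q(h)$, where $Q$ is a polynomial in one variable and the generic complex level curve of the polynomial $h$ is connected (see, e.g., Ref.~\cite{Kaliman}).

(ii) On polynomial differential forms, consider the differential $d_\phi\omega=d\omega-d\phi\wedge\omega$. By a theorem of Dimca and Saito~\cite{DS}, its cohomology in degree $k+1$ is isomorphic to the reduced cohomology in degree $k$ of the generic complex level curve of $\phi$. We need only $k=0$. If that curve has $m$ components, the $d_\phi$-closed one-forms modulo the $d_\phi$-exact ones form a space of dimension $m-1$.

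By (i), $m=\deg Q$. Let $n=\deg h$, so that $N=mn$, and let $c$ be the leading coefficient of $Q$. We may take $h$ and $Q$ real. Indeed, $c\,h_n^m=\phi_N$ is real, so an affine change of $h$ makes $h_n$ and $c$ real and $h(0)=0$. For $j=n-1,\dots,1$, the part $\phi_{N-n+j}$ equals $cm\,h_n^{m-1}h_j$ plus a real polynomial in $h_{j+1},\dots,h_n$. Thus each $h_j$ is real, and then so is $Q$.

\emph{Form of the current.} Equation~(\ref{eq_FP}) says that the polynomial one-form $v_{{\rm av},1}\,dx_2-v_{{\rm av},2}\,dx_1$ is $d_\phi$-closed. The forms $d(h^j)$ with $1\le j\le m-1$ are also $d_\phi$-closed. They are independent modulo exact forms, since their degrees are below $N-1$, whereas $dg-g\,d\phi$ has degree at least $N-1$ for every polynomial $g\neq0$. By (ii), they span the cohomology. After taking real parts, we obtain
\begin{equation}
 \vav=\delta\,\YY\,[\,g\nabla\phi-\nabla g+\nabla\rho(h)\,]\,,
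 \label{eq_rep}
\end{equation}
with real polynomials $g(\vec r\,)$ and $\rho$, where $\deg\rho\le m-1$. Equating the curls of Eqs.~(\ref{eq_v}) and (\ref{eq_rep}) gives
\begin{equation}
 \partial_1\partial_2\phi=\nabla\cdot(g\nabla\phi)-\nabla^2g+\nabla^2\rho(h)\,.
\end{equation}

Suppose that $g$ has degree $e\ge1$. The terms of degree $e+N-2$ give $\nabla\cdot(g_e\nabla\phi_N)=0$. Since $\vec r\cdot\nabla\phi_N=N\phi_N\ge0$, the descent flow of $\phi_N$ never increases $|\vec r\,|$. The lemma of Sec.~\ref{sec_rate} then gives $g_e=0$, a contradiction. So $g$ is a constant, which we call $\kappa$. With $L=\partial_1\partial_2-\kappa\nabla^2$, we have
\begin{equation}
 L\,Q(h)=\nabla^2\rho(h)\,.
 \label{eq_composite}
\end{equation}
We next rule out $m\ge2$, in two cases.

\emph{The case $4\kappa^2\neq1$.} Equation~(\ref{eq_L}) holds with independent linear forms $s$ and $t$, which are complex if $|\kappa|>1/2$. Both $Q(h)-c\,h^m$ and $\rho(h)$ have degree at most $N-n$. By Eq.~(\ref{eq_composite}), no homogeneous part of $h^m$ of degree above $N-n$ contains a mixed monomial in $s$ and $t$. In particular $h_n^m=c_1s^N+c_2t^N$. If $c_1c_2\neq0$, this polynomial has no repeated factor, contrary to $m\ge2$. So we may assume that $h_n\propto s^n$.

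As $h_n$ is real, $s$ is proportional to a real linear form. Hence $h$ must involve $t$, or $\phi$ would be constant along a direction. Let $j\ge1$ be the largest degree for which $h_j$ involves $t$. Then
\[
 (h^m)_{N-n+j}=m\,h_n^{m-1}h_j+{\rm const}\cdot s^{N-n+j}\,.
\]
This contains a mixed monomial, a contradiction.

\emph{The case $\kappa=\pm1/2$.} Let $s,t$ now be the rotated coordinates $x'_{1,2}=(x_1\pm x_2)/\sqrt2$, ordered so that $L=\mp\partial_t^2$. Equation~(\ref{eq_composite}) becomes
\[
 \partial_t^2[\mp Q(h)-\rho(h)]=\partial_s^2\rho(h)\,.
\]
Let $k\ge1$ be the degree of $h$ in $t$, with leading coefficient $\alpha(s)$. Let $l=\deg\rho$, with $l=0$ for constant $\rho$. The left side has degree $mk-2$ in $t$, and its leading coefficient is a nonzero multiple of $\alpha^m$. The right side has degree at most $lk$, and its coefficient of $t^{lk}$ is a multiple of $(\alpha^l)''$.

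If $lk\le mk-2$, then $\alpha^m$ is zero or a constant multiple of $(\alpha^l)''$. The degrees in $s$ forbid this. Otherwise $k=1$ and $l=m-1$, and the coefficient of $t^{m-1}$ gives $(\alpha^{m-1})''=0$. Then $\alpha$ has degree at most one, and
\[
 \int e^{-\phi}\,ds\,dt=\int\frac{ds}{|\alpha(s)|}\int e^{-Q(z)}dz=\infty\,,
\]
which is again a contradiction.

Therefore $m=1$ and $\rho$ is constant. Equation~(\ref{eq_rep}) reduces to Eq.~(\ref{eq_kappa}) with constant $\kappa$, and $L\phi=0$. If $|\kappa|>1/2$, then $L$ is elliptic, and its solution $\phi_N\ge0$ has a minimum at the origin, contrary to the strong maximum principle. If $|\kappa|=1/2$, then $\phi$ is affine in $t$, so $e^{-\phi}$ is not integrable. Hence $|\kappa|<1/2$, and $\phi=f_a(s)+f_b(t)$ in the oblique coordinates. Normalizability forces both polynomials to tend to $+\infty$. Equation~(\ref{eq_G}) gives $U=T_af_a+T_bf_b+{\rm const}$, which proves (c).

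Result~3 applies directly to the examples of Ref.~\cite{Chang}. For the double well $U={x'_1}^4-2{x'_1}^2+\frac12k_2{x'_2}^2$ and the isotropic quartic potential $U=|\vec r\,|^4$, the ratio $\partial_1\partial_2U/\nabla^2U$ equals
\[
 \frac{12{x'_1}^2-4-k_2}{2\,(12{x'_1}^2-4+k_2)}\qquad\text{and}\qquad\frac{x_1x_2}{2|\vec r\,|^2}\,,
\]
respectively. Neither is constant. For all $k_2>0$ and all $T_1\neq T_2$, the analytic function $\vav\cdot\nabla\phi$ therefore vanishes only on a set of zero area. The alignment that the simulations seem to show away from the vortex interfaces is only approximate, and no polynomial ansatz for $\phi$ can be exact.

Oppositely gyrating regions are not needed for this failure. The potential $U={x'_1}^4+{x'_1}^2+\frac12{x'_2}^2$ has $\partial_1\partial_2U>0$ everywhere. By the second-law argument of Ref.~\cite{Chang}, all its closed flow paths turn the same way. Yet it violates Eq.~(\ref{eq_test}), so its currents cross the contours almost everywhere.

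\section{Tuned potentials}
\label{sec_tuned}
Among general smooth potentials, one ratio is not enough to force the mirror form, because $\theta$ can vary from contour to contour. Taking the curl of Eq.~(\ref{eq_G}) gives
\begin{equation}
 \partial_1\partial_2\phi=\nabla\cdot(\kappa\nabla\phi)\,.
 \label{eq_wave}
\end{equation}
When $\kappa$ is a function of $\phi$ and $|\kappa|<1/2$, this is a nonlinear wave equation of the kind met in one-dimensional gas dynamics. We borrow the Riemann invariants and the hodograph method from that subject~\cite{CF}.

\medskip\noindent
\textbf{Result 4.} \emph{Let $U$ be confining with nondegenerate stationary points, and let $P=e^{-\phi}$ be a smooth normalized density that tends to zero at infinity. Then $P$ is an aligned NESS if and only if there exist global smooth coordinates $(s,t)$, smooth functions $R(s)$ and $S(t)$, and a smooth angle $|\theta(\vec r\,)|<\pi/4$ such that}
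\begin{gather}
 \nabla s\parallel\vec a(\theta)\,,\quad\nabla t\parallel\vec b(\theta)\,,\quad\nabla\theta\times\nabla\phi=0\,,\nonumber\\
 \cos2\theta\,\nabla\phi=\nabla(R+S)\,,\label{eq_normal}\\
 U=\bar T\phi+\tfrac12\delta\,(R-S)\,.\nonumber
\end{gather}
\emph{For every pair $T_1\neq T_2$, some such potential is aligned at $(T_1,T_2)$ and at no other ratio.}
\medskip

If Eq.~(\ref{eq_normal}) holds, put $\kappa=\sin\theta\cos\theta$. Then $\nabla s$ and $\nabla t$ are eigenvectors of $\GG$, with the eigenvalues in Eq.~(\ref{eq_Tab}). Hence
\[
 \GG\nabla\phi=\bar T\nabla\phi+\tfrac12\delta\,\nabla(R-S)=\nabla U\,.
\]
So Eq.~(\ref{eq_kappa}) holds with $\nabla\kappa\times\nabla\phi=0$, and both sides of Eq.~(\ref{eq_FP}) vanish.

Conversely, let $P$ be an aligned NESS. By Eq.~(\ref{eq_compare}), the stationary points of $\phi$ are nondegenerate. Near one of them, $y_i=\partial_i\phi$ are local coordinates. The identity $v_{{\rm av},1}y_1+v_{{\rm av},2}y_2=0$ shows that $v_{{\rm av},1}$ vanishes where $y_2=0$. So $\kappa=v_{{\rm av},1}/(\delta\,y_2)$ extends smoothly, and $\kappa$ is smooth in the whole plane.

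Moreover, $|\kappa|<1/2$ everywhere. At an extremum, Eq.~(\ref{eq_wave}) gives $\kappa=\partial_1\partial_2\phi/\nabla^2\phi$, and the Hessian is definite. Any other point lies on a component of a level set that is a closed curve, or a finite graph with saddles as vertices. On this component $\kappa$ is constant. When the arcs are oriented by $\YY\nabla\phi$, each vertex has two incoming and two outgoing arcs. There is therefore a closed oriented circuit, and Eq.~(\ref{eq_average}) applied to it gives the strict bound. Thus $\theta=\frac12\arcsin2\kappa$ is smooth, and $\nabla\theta\times\nabla\phi=0$.

The curves perpendicular to $\vec a$ obey $dx_1/dx_2=-\tan\theta$. Their slope is bounded, so each crosses the $x_1$ axis exactly once, and we take its intercept as $s$. Similarly, $t$ is the intercept on the $x_2$ axis of the curves $dx_2/dx_1=-\tan\theta$, which are perpendicular to $\vec b$. The map $\vec r\mapsto(s,t)$ is a local diffeomorphism, since $\vec a$ and $\vec b$ are independent. It is injective, because two distinct points with the same $s$ have $|\Delta x_1|<|\Delta x_2|$, while two with the same $t$ obey the reverse inequality.

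The field $\cos2\theta\,\nabla\phi$ has no curl, so the last two lines of Eq.~(\ref{eq_normal}) define functions $R$ and $S$ on the plane. Write $\nabla\phi=\mu\vec a+\nu\vec b$. Equations~(\ref{eq_G}) and (\ref{eq_Tab}) give $\nabla R=\mu\cos2\theta\,\vec a$ and $\nabla S=\nu\cos2\theta\,\vec b$. So $R$ depends only on $s$, and $S$ only on $t$. This establishes the normal form.

It remains to construct a solution with variable $\theta$. Take $R=s^2$ and $S=t^2$. Let $\beta=\beta(s^2+t^2)$ be any smooth function, not identically zero, that vanishes outside the unit disc and whose gradient in $(s,t)$ has norm at most $1/10$. Consider the linear equations
\begin{align}
 p(s,t)&=1-\int_0^t(q\,\partial_s\beta)(s,t')\,dt'\,,\nonumber\\
 q(s,t)&=1-\int_0^s(p\,\partial_t\beta)(s',t)\,ds'\,.
 \label{eq_pq}
\end{align}
On pairs of bounded continuous functions, the integral operator has norm at most $1/10$. So there is a unique solution, and $|p-1|,|q-1|\le1/9$.

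The solution is smooth. If $p$ and $q$ are $C^k$, so are $\partial_tp=-q\,\partial_s\beta$ and $\partial_sq=-p\,\partial_t\beta$. Differentiating Eq.~(\ref{eq_pq}) under the integral signs then shows that $\partial_sp$ and $\partial_tq$ are $C^k$ too. The expressions for $\partial_tp$ and $\partial_sq$ also show that the right sides of
\begin{align}
 dx_1&=p\cosh\beta\,ds-q\sinh\beta\,dt\,,\nonumber\\
 dx_2&=-p\sinh\beta\,ds+q\cosh\beta\,dt
 \label{eq_map}
\end{align}
are closed forms. They therefore define a map $(s,t)\mapsto\vec r$. Since $|\beta|\le1/10$, each entry of its Jacobian matrix differs from that of the identity by less than $1/8$. The map is the identity plus a contraction, and hence a bi-Lipschitz diffeomorphism of the plane.

Set $\tan\theta=\tanh\beta$. Equation~(\ref{eq_map}) gives $\partial_t\vec r\perp\vec a$ and $\partial_s\vec r\perp\vec b$, which means $\nabla s\parallel\vec a$ and $\nabla t\parallel\vec b$. Since $\cos2\theta=1/\cosh2\beta$, Eq.~(\ref{eq_normal}) is solved by
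\begin{align}
 \phi&=\int_0^{s^2+t^2}\cosh2\beta(z)\,dz+{\rm const}\,,\nonumber\\
 U&=\bar T\phi+\tfrac12\delta\,(s^2-t^2)\,.
 \label{eq_tuned}
\end{align}
We have $U\ge T_{\min}(s^2+t^2)-{\rm const}$, so $U$ is confining. Its only stationary point is a nondegenerate minimum. The density $e^{-\phi}$ has Gaussian decay, and it is an aligned NESS once normalized. It is the only NESS, by Eq.~(\ref{eq_unique}) with $\Psi=\int_\phi^\infty\kappa(\phi')e^{-\phi'}d\phi'$.

The rate of circulation is $\kappa=\frac12\tanh2\beta$, which is not constant. By the uniqueness in Result~1, $U$ cannot satisfy Eq.~(\ref{eq_test}). By Result~2, it is aligned at no other ratio. This completes the proof of Result~4.

The current in this example vanishes wherever $\beta=0$. It can therefore be restricted to any finite number of nested rings, each with a prescribed sense of rotation, with no current between or outside them.

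\section{Total entropy production}
\label{sec_entropy}
The mean rate of total entropy production is $\sigma=\langle\vav\cdot\DD^{-1}\vav\rangle$~\cite{Seifert,Chang}. For an aligned potential, Eq.~(\ref{eq_kappa}) gives
\begin{equation}
 \sigma=\frac{(T_1-T_2)^2}{T_1T_2}\,\langle\kappa^2\,\nabla\phi\cdot\DD\nabla\phi\rangle\,.
\end{equation}
Consider a mirror potential with polynomial profiles. By Eq.~(\ref{eq_P}), $s$ and $t$ are independent in the NESS. Integration by parts gives $\langle F_a'\rangle=0$ and $\langle F_a'^2\rangle=T_a\langle F_a''\rangle$, and likewise for $F_b$. Using Eq.~(\ref{eq_Tab}), we find
\begin{equation}
 \sigma=\frac{(T_1-T_2)^2}{4T_1T_2}\,\sin^22\theta\,\big(\langle F_a''\rangle+\langle F_b''\rangle\big)\,.
 \label{eq_sigma}
\end{equation}
The two averages are one-dimensional Boltzmann averages at $T_a$ and $T_b$.

For harmonic profiles the last factor is a constant, and one recovers the known law $\sigma\propto(T_1-T_2)^2/(T_1T_2)$. Reference~\cite{Das} found this law to fit double-well data, saw small deviations for a quartic well, and left its universality open. For $F_a(z)=F_b(z)=z^4$, Eq.~(\ref{eq_sigma}) gives
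\begin{equation}
 \sigma=\frac{3\,\Gamma(\frac34)}{\Gamma(\frac14)}\,\sin^22\theta\,\frac{(T_1-T_2)^2}{T_1T_2}\big(\sqrt{T_a}+\sqrt{T_b}\,\big)\,.
\end{equation}
At fixed $T_1$, the last factor increases strictly with $T_2$. The harmonic law is therefore not universal, even among aligned gyrators.

\section{Conclusion}
\label{sec_conclusion}
A confining potential keeps its currents on the equiprobability contours at no temperature ratio, at exactly one, or at all of them. All three cases occur: the double well and the isotropic quartic potential belong to the first, the tuned potentials of Eq.~(\ref{eq_tuned}) to the second, and the mirror potentials make up the third. Harmonic gyrators are aligned because they are mirror potentials.

This gives the speculation of Ref.~\cite{Chang} an exact form. For polynomial potentials the mirror family is the complete list of exceptions, and outside it alignment fails almost everywhere. Oppositely gyrating regions are neither necessary nor sufficient for the failure.

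Our proofs use the fact that a planar current along the contours is described by one scalar rate. The corresponding classification for three or more coordinates, and for gyrators with inertia, remains open.

\end{document}
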